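# Maximal Efficiency and Temperature of the Accretion Disk for a Static Black Hole Surrounded by an Arbitrary Dark Matter Halo

Claude

*Autonomous unpublished manuscript*

**Abstract:** Calculations for particular density profiles show that dark matter can raise the radiative efficiency of a thin disk around a nonrotating black hole. We determine how far this effect can go. For static, spherically symmetric halos obeying the strong energy condition, we find in closed form the largest Novikov–Thorne efficiency compatible with a given ratio $q$ of total mass to horizon mass. For every $q>1$ the maximum is attained by an explicit Einstein cluster, and the maximizing lapse function is unique. The smallest ratio that reproduces the efficiency of an extremal Kerr black hole is $q\simeq2.61$. Although the efficiency can approach 100%, the redshifted disk temperature has a ceiling that is independent of the halo mass. For nonnegative density, at fixed horizon mass and accretion rate, it stays below $1.83$ times the Schwarzschild peak value. For nonpositive radial pressure we find the optimal factor, approximately $1.68$. These bounds give an envelope for the spectral luminosity. They apply to the Schwarzschild black hole in a Hernquist halo for all positive values of its parameters.

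## I. Introduction

Gravitational-wave detections and horizon-scale images have made the geometry near black holes accessible to measurement [1, 2]. The light from accreting gas is another probe of this region. In the thin-disk model [3, 4], the fraction of rest mass converted into radiation is fixed by the innermost stable circular orbit (ISCO). It grows from $5.72\%$ for a Schwarzschild black hole to $42.3\%$ for an extremal Kerr black hole [5], so a high efficiency is usually read as evidence of spin.

Galactic black holes are surrounded by dark matter, which also deepens the potential well. Boshkayev et al. [6] found that a dark matter envelope around a static black hole can imitate features of a Kerr disk. Anisotropic and tangential pressures were considered in [7, 8]. Nieto et al. [9] studied the Schwarzschild black hole in a Hernquist dark matter halo (SBH-HDM), using the metric of [10]. They computed the flux, temperature, spectral luminosity and efficiency numerically for selected parameters, and found efficiencies above the Schwarzschild value.

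Later work treats rotating Hernquist backgrounds [11], a Jaffe halo [12], and a Chaplygin gas envelope that gives a static black hole an efficiency of about $6.5\%$ [13]. Each of these calculations fixes a profile or an equation of state. They leave open how large the effect can be, and how much dark matter is needed to imitate a given spin.

Profile-independent inequalities are known for other quantities. Under suitable energy conditions, the total mass bounds the radii of the photon sphere and the shadow [14, 15], and also the ISCO radius [16]. Closest in spirit to the present work, Andréasson and Riojas [17] found the lowest Hawking temperature of a black hole in a finite shell with nonnegative radial pressure and nonpositive stress-energy trace. The minimum is attained by the null cluster of [18]. To our knowledge, no corresponding upper bounds have been obtained for the efficiency or the temperature of the disk. We derive them here, together with the halos that attain them.

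In section II we describe the spacetimes and the consequences of the energy condition. In section III we find the maximal efficiency. In section IV we bound the temperature and the spectral luminosity. Section V applies the results to the SBH-HDM model, and section VI contains our conclusions. We use the signature $(-+++)$ and $G=c=1$. All decimal values are evaluations of the formulas displayed.

## II. Spacetime Properties

We consider the metric

$$
ds^2=-f(r)\,dt^2+\frac{dr^2}{g(r)}+r^2(d\theta^2+\sin^2\theta\,d\phi^2),\qquad g=1-\frac{2m(r)}{r}. \tag{1}
$$

The functions $f$ and $g$ are positive for $r>r_h$ and tend to zero at the horizon $r_h$. The lapse function $f$ is $C^1$ and piecewise $C^2$, and $g$ is continuous and piecewise $C^1$, so the density may have jumps. At infinity we require $f\to1$ and $r^2f'\to2M_T$, where $M_T$ is the total mass. The horizon mass and the mass ratio are

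$$
M_0=\frac{r_h}{2},\qquad q=\frac{M_T}{M_0}. \tag{2}
$$

The halo has density $\rho$, radial pressure $p$ and tangential pressure $p_t$. Unless stated otherwise, we assume only the strong energy condition (SEC),

$$
\rho+p\ge0,\qquad \rho+p_t\ge0,\qquad \rho+p+2p_t\ge0. \tag{3}
$$

It holds for collisionless matter and for any fluid with nonnegative density and pressures. With $y=rf'/(2f)$, the Einstein equations give

$$
m'=4\pi r^2\rho,\qquad g\,(1+2y)=1+8\pi r^2p,\qquad \Big(\ln\frac fg\Big)'=\frac{8\pi r(\rho+p)}{g}, \tag{4}
$$

$$
\Big(r^2\sqrt{g/f}\,f'\Big)'=8\pi r^2\sqrt{f/g}\,(\rho+p+2p_t). \tag{5}
$$

Equation (5) expresses the familiar monotonicity of the Komar mass. If $f'$ were negative at some radius, it would be negative all the way down to $r_h$. This contradicts $f(r_h)=0$ and $f>0$, so $y\ge0$. Expanding (5) and using (4), we find that $U=rf$ satisfies

$$
U''=\frac{8\pi rf}{g}\,\big[\rho+p+2p_t+y(\rho+p)\big]\ge0. \tag{6}
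$$

The function $U-r$ is convex and tends to $-2M_T$, so it is nonincreasing. Hence $q\ge1$ and

$$
f\ge1-\frac{2M_T}{r},\qquad U'=f\,(1+2y)\le1. \tag{7}
$$

Convexity and $U(r_h)=0$ also give $U'\ge U/(r-r_h)$, that is,

$$
y\ge\frac{M_0}{r-2M_0}. \tag{8}
$$

Equality holds in (8) at a radius $r$ only if $U$ is linear on $[r_h,r]$.

## III. Radiative Efficiency of the Accretion Disk

### A. Circular Orbits

The effective potential for equatorial geodesics with specific angular momentum $\ell$ is $V_\ell=f\,(1+\ell^2/r^2)$. Timelike circular orbits exist where $y<1$, and $y$ is their squared speed as measured by a static observer. We introduce

$$
x=\frac{y}{1-y}.
$$

The specific energy, specific angular momentum, angular velocity and redshift factor $\zeta=1/u^t$ of a circular orbit satisfy

$$
E^2=f\,(1+x),\quad L^2=r^2x,\quad \Omega=\frac{fL}{r^2E},\quad \zeta=E-\Omega L=\frac{E}{1+x},\quad \Omega L=x\zeta. \tag{9}
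$$

Equivalently, $\Omega^2=f'/(2r)$ and $\zeta^2=f-\Omega^2r^2$. Differentiation gives

$$
V_\ell'=\frac{2f\,(L^2-\ell^2)}{r^3(1+x)},\qquad E'=\Omega L',\qquad \zeta'=-L\,\Omega'. \tag{10}
$$

We use the Novikov–Thorne model [3, 4]. The disk is thin and steady, has negligible mass, and is fed from large distances at the rate $\dot m$. The torque vanishes at its inner edge $r_{\rm in}$. The flux and the efficiency are

$$
\mathcal F=-\frac{\dot m}{4\pi r}\sqrt{\frac gf}\,\frac{\Omega'}{\zeta^2}\int_{r_{\rm in}}^r\zeta L'\,dr,\qquad \eta=1-E_{\rm in}. \tag{11}
$$

By a *disk* we mean a region $r\ge r_{\rm in}$ in which

$$
y<1,\qquad L'\ge0,\qquad \Omega'\le0. \tag{12}
$$

These are the consistency conditions of the model: the orbits are timelike, they are stable or marginally stable, and the flux is nonnegative. Normally $r_{\rm in}$ is the ISCO, but the bounds below hold for any inner edge allowed by (12). By (10), both $E$ and $\zeta$ are nondecreasing in a disk.

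Finally, (8) says that $r\ge M_0(1+3x)/x$. Every circular orbit therefore obeys

$$
L^2\ge M_0^2\,\frac{(1+3x)^2}{x}\ge12M_0^2. \tag{13}
$$

### B. Upper Bound

Let

$$
E_*=\frac{2\sqrt2}{3},\qquad L_*=2\sqrt3\,M_T
$$

be the ISCO values for a Schwarzschild black hole of mass $M_T$. From (7),

$$
V_{L_*}(r)\ge\Big(1-\frac{2M_T}{r}\Big)\Big(1+\frac{12M_T^2}{r^2}\Big)=E_*^2+\frac19\Big(1-\frac{6M_T}{r}\Big)^3. \tag{14}
$$

Thus any circular orbit with $r\ge6M_T$ and $L\ge L_*$ has $E\ge E_*$. At $r=6M_T$, Eq. (7) also gives $1+2y\le3/2$. Hence $x\le1/3$ there, and

$$
L(6M_T)\le L_*. \tag{15}
$$

Suppose first that $L_{\rm in}>L_*$. Since $L$ is nondecreasing in the disk, (15) forces $r_{\rm in}>6M_T$. Then $E_{\rm in}\ge E_*$ by (14).

Suppose now that $L_{\rm in}\le L_*$. Since $L\to\infty$ at large radii, (15) shows that there is a radius $r_*\ge\max(r_{\rm in},6M_T)$ with $L(r_*)=L_*$. Using (14), (10) and $\Omega\le\Omega_{\rm in}$, we obtain

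$$
E_*\le E(r_*)=E_{\rm in}+\int_{r_{\rm in}}^{r_*}\Omega L'\,dr\le E_{\rm in}+\Omega_{\rm in}(L_*-L_{\rm in}). \tag{16}
$$

By (9), the right-hand side equals $E_{\rm in}(1+x_{\rm in}L_*/L_{\rm in})/(1+x_{\rm in})$. Inserting (13), we arrive at

$$
E_*\le\Gamma(q)\,E_{\rm in},\qquad \Gamma(q)=\sup_{x>0}\frac{1+q\,\psi(x)}{1+x},\qquad \psi(x)=\frac{2\sqrt3\,x^{3/2}}{1+3x}. \tag{17}
$$

The choice $x=1/3$ gives $\Gamma\ge(3+q)/4\ge1$, so (17) also covers the first case.

It remains to evaluate $\Gamma$. Since $\psi\le x$, we have $\Gamma(1)=1$. For $q>1$ the function in (17) exceeds $1$ at $x=1/3$, tends to $1$ as $x\to0$, and tends to $0$ as $x\to\infty$. It therefore has an interior maximum. Using $\psi'/\psi=3(1+x)/[2x(1+3x)]$, we find that at any maximum

$$
q\psi=\frac{2x(1+3x)}{3+4x-3x^2},\qquad \Gamma=\frac{3(1+x)}{3+4x-3x^2}. \tag{18}
$$

The second relation is the quadratic equation $3\Gamma x^2+(3-4\Gamma)x+3(1-\Gamma)=0$. For $\Gamma>1$ its left-hand side is negative at $x=0$ and at $x=1/3$. The maximizer is therefore unique, exceeds $1/3$, and equals

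$$
x=\frac{4\Gamma-3+\sqrt{52\Gamma^2-60\Gamma+9}}{6\Gamma}. \tag{19}
$$

We have obtained our first result. *Every disk around a static, spherically symmetric black hole obeying the SEC has $\eta\le\eta_{\max}(q)=1-E_*/\Gamma(q)$, where*

$$
\boxed{\;\eta_{\max}=1-\frac{2\sqrt2}{9}\,\frac{3+4x-3x^2}{1+x},\qquad q=\frac{(1+3x)^2}{\sqrt{3x}\,(3+4x-3x^2)},\qquad \frac13\le x<\frac{2+\sqrt{13}}{3}.\;} \tag{20}
$$

For light halos,

$$
\eta_{\max}=1-\frac{2\sqrt2}{3}+\frac{\sqrt2}{6}(q-1)+O\big((q-1)^2\big),
$$

while for heavy halos $1-\eta_{\max}\simeq2.02/q$.

By (17), $\Gamma$ increases strictly with $q$. The bound can thus be inverted to give the least mass ratio needed for a prescribed efficiency. One sets $\Gamma=E_*/(1-\eta)$ in (19) and substitutes the result in (20).

| Efficiency $\eta$ | $x$ | Least $q=M_T/M_0$ |
|---|---|---|
| $5.72\%$ (Schwarzschild) | $1/3$ | $1$ |
| $10\%$ | $0.474$ | $1.17$ |
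| $30\%$ | $0.883$ | $1.95$ |
| $1-1/\sqrt3\simeq42.3\%$ (extremal Kerr) | $1.080$ | $2.61$ |

### C. The Most Efficient Halo

We now show that (20) is attained by an Einstein cluster [19, 20], that is, by collisionless particles on circular orbits of all orientations. Such matter has $p=0$ and $p_t=y\rho/2$.

Choose $1/3\le x_1<x_2$ and define

$$
r_1=M_0\frac{1+3x_1}{x_1},\quad r_2=r_1\sqrt{\frac{x_2}{x_1}},\quad L_*=2\sqrt3\,M_T=r_2\sqrt{x_2},\quad \zeta_1=\frac{E_*}{1+x_2}. \tag{21}
$$

Then $r_1\le6M_0$ and $r_1<r_2<6M_T$. Consider the lapse function

$$
f=\begin{cases}
\zeta_1^2\,(1+3x_1)\,(1-2M_0/r), & 2M_0<r\le r_1,\\[2pt]
\zeta_1^2\,(1+x_1r^2/r_1^2), & r_1\le r\le r_2,\\[2pt]
E_*^2/(1+L_*^2/r^2), & r_2\le r\le 6M_T,\\[2pt]
1-2M_T/r, & r\ge6M_T,
\end{cases} \tag{22}
$$

together with $g=1/(1+2y)$. In the second zone $x=x_1r^2/r_1^2$, and in the third $x=L_*^2/r^2$. At the three junctions, the pair $(f,x)$ takes the same value from both sides, namely

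$$
\big(\zeta_1^2(1+x_1),\,x_1\big),\qquad \big(E_*^2/(1+x_2),\,x_2\big),\qquad (2/3,\,1/3).
$$

Hence $f$ is $C^1$, $g$ is continuous, and there are no surface layers.

By (4), $p=0$ and $m=ry/(1+2y)$. The first and last zones are vacuum, with masses $M_0$ and $M_T$. In the other two,

$$
4\pi r^2\rho=\frac{x(1+3x)+rx'}{(1+3x)^2}=
\begin{cases}
\dfrac{3x(1+x)}{(1+3x)^2}, & r_1<r<r_2,\\[8pt]
\dfrac{x(3x-1)}{(1+3x)^2}, & r_2<r<6M_T.
\end{cases} \tag{23}
$$

Both expressions are positive. The conservation law $rp'=-(\rho+p)y+2(p_t-p)$ gives $p_t=y\rho/2<\rho/2$. The halo therefore satisfies the weak, strong and dominant energy conditions.

From (9),

$$
r\,(\ln L^2)'=2+\frac{rx'}{x},\qquad r\,(\ln\Omega^2)'=\frac{rx'/x-2}{1+x}. \tag{24}
$$

In the second zone $\Omega$ is constant and $L$ increases. In the third zone $L$ is constant and $\Omega$ decreases. Conditions (12) thus hold for $r\ge r_1$. The circular orbits below $r_1$ are unstable, so $r_1$ is the ISCO. For this spacetime,

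$$
q=\frac{x_2}{\psi(x_1)},\qquad E_{\rm in}=E_*\,\frac{1+x_1}{1+x_2}. \tag{25}
$$

Given $q>1$, let $x_1$ be the maximizer (19) and set $x_2=q\psi(x_1)$. Then $x_2>x_1$ because $\Gamma>1$, and (25) gives $E_{\rm in}=E_*/\Gamma(q)$.

Conversely, suppose that some halo with $q>1$ attains the bound. Then $E_{\rm in}<E_*$, so (16) applies, and every inequality used to reach (17) is an equality. This has three consequences.

1. We have $x_{\rm in}=x_1$, and equality in (8) at $r_{\rm in}$. Thus $r_{\rm in}=r_1$ and $U$ is linear on $[r_h,r_1]$.
2. The equality $E(r_*)=E_*$ and (14) give $r_*=6M_T$ and $U(r_*)=r_*-2M_T$. Since $U-r$ is nonincreasing with limit $-2M_T$, we get $f=1-2M_T/r$ for all $r\ge6M_T$.
3. The integral $\int_{r_{\rm in}}^{r_*}(\Omega_{\rm in}-\Omega)L'\,dr$ vanishes. As $\Omega$ is monotone, it is constant up to some radius, and $L$ is constant from there to $r_*$. By (10), $\zeta$ is constant on the first interval and $E$ on the second.

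The identities $f=\zeta^2+\Omega^2r^2=E^2/(1+L^2/r^2)$ and the continuity of $f$ and $f'$ then reproduce (22).

We conclude that *for every $q>1$ the bound (20) is attained, and (22) is the only lapse function that attains it.* In particular, the bound cannot be lowered by adding the weak or dominant energy condition, or by requiring collisionless matter.

Nor can it be lowered by demanding strict inequalities in (12). In the two matter zones, replace $rx'=\pm2x$ by $rx'=\pm2(1-\epsilon)x$. Keep the turning value $x_2$, and end the halo at $x=(1-2\epsilon)/3$, where the first expression in (23) vanishes. The density remains nonnegative, and (24) gives $L'>0$ and $\Omega'<0$ throughout the disk. As $\epsilon\to0$, the values of $q$ and $E_{\rm in}$ tend to (25).

### D. Extended Halos and Nonmonotonic Rotation

Most of a galactic halo lies far from the black hole, so a local form of the bound is useful. Let $R$ be a radius in the disk with $y(R)\le1/4$, and define

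$$
M_R=\frac{R\,y(R)}{1+2y(R)},\qquad N_R^2=f(R)\,[1+2y(R)]. \tag{26}
$$

Here $M_R$ is the Schwarzschild mass inferred from the orbital speed at $R$, and $N_R$ is the additional redshift factor at that radius.

Set $\tilde f=f/N_R^2$ for $r\le R$ and $\tilde f=1-2M_R/r$ for $r\ge R$. This function is $C^1$, and $r\tilde f$ is convex. Conditions (12) persist because $R\ge6M_R$. The derivation of (17) used nothing else, so

$$
\eta\le1-\frac{N_R\,E_*}{\Gamma(M_R/M_0)}. \tag{27}
$$

This form needs the SEC only inside $R$. It also applies to halos of infinite mass, provided that $E\to1$ at infinity.

A bound survives even if the condition $\Omega'\le0$ is dropped. When $L_{\rm in}\le L_*$, we have $L\le L_*$ on $[r_{\rm in},r_*]$, so $V_{L_*}$ is nonincreasing there by (10). Hence $V_{L_*}(r_{\rm in})\ge E_*^2$, and (8) gives

$$
E_{\rm in}^2\ge E_*^2\,\inf_{x>0}\frac{1+x}{1+12q^2x^2/(1+3x)^2}. \tag{28}
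$$

The infimum is at most $1$, so the case $L_{\rm in}>L_*$ is covered as well. The extremal Kerr value $E_{\rm in}^2=1/3$ then requires $q^2\ge\min_x(5+8x)(1+3x)^2/(36x^2)=343/60$, where the minimum lies at $x=5/6$. Orbital stability alone thus already requires $q>2.39$.

## IV. Radiation Temperature and Spectral Luminosity

The local temperature follows from $\mathcal F=\sigma_{\rm SB}T^4$. The spectrum at infinity depends on the redshifted temperature $T_\infty=\zeta T$, which is the one seen by a distant observer on the axis of the disk. In this section we assume $\rho\ge0$ in addition to the SEC.

### A. General Halos

We first bound the shear. By (10), $(L/E)'=\zeta L'/E^2\ge0$. Since $\Omega=(f/r^2)(L/E)$, it follows that

$$
-\Omega'\le\frac{2\Omega}{r(1+x)}. \tag{29}
$$

Let $\lambda=L_{\rm in}/L\in(0,1]$. Because $\zeta$ is nondecreasing, the integral in (11) is at most $\zeta L(1-\lambda)$. Using (9) and $1/r^2=x\lambda^2/L_{\rm in}^2$, we obtain

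$$
\sigma_{\rm SB}T_\infty^4\le\frac{\dot m}{2\pi}\,\frac{\sqrt g\,E^3x^2}{(1+x)^{9/2}}\;\frac{\lambda^2(1-\lambda)}{L_{\rm in}^2}. \tag{30}
$$

We next bound $E$. The second inequality in (7) reads $E^2\le(1+x)^2/(1+3x)$. If $x\ge1/3$ at some radius of the disk, then $x=1/3$ at that radius or a larger one, because $x\to0$ at infinity. There $E\le E_*$, and $E$ is nondecreasing. Therefore

$$
E^2\le e(x)^2,\qquad e(x)^2=\begin{cases}(1+x)^2/(1+3x), & x\le1/3,\\ 8/9, & x\ge1/3.\end{cases} \tag{31}
$$

The function $e^3x^2(1+x)^{-9/2}$ increases up to $x=4/5$ and decreases afterwards. Its maximum is $6400\sqrt{10}/3^{12}$. In addition, $\lambda^2(1-\lambda)\le4/27$, $L_{\rm in}^2\ge12M_0^2$ by (13), and $g<1$ because $m\ge M_0$.

This gives our second result. *For any halo with $\rho\ge0$ that obeys the SEC, at every radius of the disk,*

$$
\boxed{\;\sigma_{\rm SB}T_\infty^4\le\frac{3200\sqrt{10}}{3^{16}\,\pi}\,\frac{\dot m}{M_0^2}\simeq7.48\times10^{-5}\,\frac{\dot m}{M_0^2}.\;} \tag{32}
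$$

The halo mass does not appear in this bound.

For comparison, a Schwarzschild black hole of mass $M_0$ has, with $s=\sqrt{r/M_0}$,

$$
\sigma_{\rm SB}T_\infty^4=\frac{3\dot m}{8\pi M_0^2}\,\frac{s^2-3}{s^9}\left[s-\sqrt6-\frac{\sqrt3}{2}\ln\frac{(s-\sqrt3)(\sqrt2+1)}{(s+\sqrt3)(\sqrt2-1)}\right]. \tag{33}
$$

This peaks near $r=11M_0$, where it equals $6.77\times10^{-6}\,\dot m/M_0^2$. If $T_S$ denotes the corresponding peak temperature, (32) implies $T_\infty<1.83\,T_S$.

### B. Halos with Nonpositive Radial Pressure

Two widely used classes of halo models have $p\le0$. These are the Einstein clusters, with $p=0$, and the metrics with $f=g$, for which $p=-\rho$. Under this condition we can find the optimal constant.

By (4), $p\le0$ gives $g\le(1+x)/(1+3x)$. Equation (30) becomes

$$
\sigma_{\rm SB}T_\infty^4\le\frac{\dot m}{2\pi}\,K(x)\,\frac{\lambda^2(1-\lambda)}{L_{\rm in}^2},\qquad K(x)=\frac{e(x)^3\,x^2}{(1+x)^4\sqrt{1+3x}}. \tag{34}
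$$

The function $K$ increases on $(0,1/2]$. Indeed, $K=x^2/[(1+x)(1+3x)^2]$ is increasing for $x\le1/3$, and for $x>1/3$ the derivative $K'$ has the sign of $4+5x-15x^2$.

The ratio $x/L=\Omega/\zeta$ is nonincreasing in the disk, so $x_{\rm in}\ge\xi$, where $\xi=\lambda x$. Define

$$
H(x,\xi)=\frac{(x-\xi)\,\xi^3}{x\,(1+x)^4\sqrt{1+3x}\,(1+3\xi)^2},\qquad H_{\max}=\max_{0<\xi\le x}H. \tag{35}
$$

We measure the right-hand side of (34) in units of $\dot mE_*^3/(2\pi M_0^2)$ and distinguish three cases.

1. If $\xi\ge1/3$, then (13) gives $L_{\rm in}^2\ge M_0^2(1+3\xi)^2/\xi$, because this function increases for $\xi\ge1/3$. The right-hand side is at most $H(x,\xi)$.
2. If $\xi<1/3$ and $x\le1/2$, we use $K\le K(1/2)$, $\lambda^2(1-\lambda)\le4/27$ and $L_{\rm in}^2\ge12M_0^2$. The right-hand side is at most $H(1/2,1/3)$.
3. If $\xi<1/3$ and $x>1/2$, then $\lambda<1/(3x)<2/3$. Since $\lambda^2(1-\lambda)$ increases up to $\lambda=2/3$ and $L_{\rm in}^2\ge12M_0^2$, the right-hand side is at most $H(x,1/3)$.

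In every case it is at most $H_{\max}$.

The function $H$ tends to zero on the boundary of its domain and at infinity, and $\ln H$ is strictly concave in $(\ln x,\ln\xi)$. The maximum therefore lies at the unique solution of

$$
\frac{\xi}{x-\xi}=\frac{3(1+\xi)}{1+3\xi}=\frac{4x}{1+x}+\frac{3x}{2(1+3x)}. \tag{36}
$$

The first equality makes $x$ an increasing function of $\xi$. Along this curve the middle expression decreases and the last one increases. At $\xi=1/3$ they equal $2$ and $49/30$, so the solution has $\xi>1/3$. It is $\xi\simeq0.418$, $x\simeq0.639$, with $H_{\max}\simeq4.034\times10^{-4}$.

Now take the cluster (22) with $(x_1,x_2)$ equal to this pair $(\xi,x)$, and let $r\to r_2$ from above. Since $L$ is constant there, (29) is an equality. Since $\zeta$ is constant on $[r_1,r_2]$, the estimate of the integral in (11) is also an equality. Moreover $p=0$, $E=E_*$, $\lambda=x_1/x_2$, and the first inequality in (13) is saturated at $r_1$. No step in the first case loses anything.

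We have obtained our third result. *If in addition $p\le0$, then*

$$
\boxed{\;\sigma_{\rm SB}T_\infty^4\le\frac{8\sqrt2}{27\pi}\,H_{\max}\,\frac{\dot m}{M_0^2}\simeq5.38\times10^{-5}\,\frac{\dot m}{M_0^2},\;} \tag{37}
$$

*and the constant is optimal.* It corresponds to $T_\infty\simeq1.68\,T_S$. The same cluster shows that the general temperature bound (32) exceeds the best possible one by less than $9\%$.

### C. Spectral Luminosity

The differential luminosity is $d\mathcal L_\infty/dr=4\pi r\sqrt{f/g}\,E\mathcal F\ge0$. Since $(\Omega/\zeta)'=E\Omega'/\zeta^2$, an integration by parts recovers the standard relation

$$
\mathcal L_\infty=\dot m\int_{r_{\rm in}}^\infty\Omega L'\,dr=\eta\,\dot m.
$$

The boundary term at infinity vanishes because it is bounded by $\dot m\,\Omega L$.

In the redshifted blackbody prescription used in [6–9], the spectral luminosity is

$$
\nu\mathcal L_{\nu,\infty}=\frac{15}{\pi^4}\int\frac{X^4}{\exp X-1}\,d\mathcal L_\infty,\qquad X=\frac{h\nu}{k_BT_\infty(r)}. \tag{38}
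$$

Let $T_{\max}$ be the temperature bound (32), or (37) when $p\le0$. Then $X\ge X_0=h\nu/(k_BT_{\max})$ throughout the disk. Combining this with (20), we find at every frequency

$$
\nu\mathcal L_{\nu,\infty}\le\frac{15}{\pi^4}\,\dot m\,\eta_{\max}(q)\,\sup_{X\ge X_0}\frac{X^4}{\exp X-1}. \tag{39}
$$

For $X_0\ge4$ the supremum is taken at $X_0$. The spectrum is therefore exponentially suppressed above a frequency that depends only on $M_0$ and $\dot m$.

## V. Hernquist Dark Matter Halo

The SBH-HDM metric of [9, 10] is

$$
f=g=1-\frac{2M}{r}-\frac{\kappa\,r_s}{r+r_s},\qquad \kappa=4\pi\rho_sr_s^2, \tag{40}
$$

with $M,\rho_s,r_s>0$. Equations (4) and (6) give its source,

$$
\rho=-p=\frac{\rho_sr_s^4}{2r^2(r+r_s)^2},\qquad p_t=\frac{\rho_sr_s^4}{r(r+r_s)^3}. \tag{41}
$$

As Bolokhov [21] pointed out for metrics constructed in this way, the density differs from the profile used to motivate them. Our results are unaffected, since (41) satisfies the SEC, $\rho\ge0$ and $p\le0$. The angular velocity is given by

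$$
\Omega^2=\frac{M}{r^3}+\frac{\kappa r_s}{2r(r+r_s)^2},
$$

and it decreases outward. The stable orbits connected to infinity therefore form a disk in the sense of (12). The bounds (20), (37) and (39) hold for all values of the parameters, with

$$
M_T=M+\frac{\kappa r_s}{2},\qquad q=1+\frac{\kappa\,r_s^2}{r_h(r_h+r_s)}. \tag{42}
$$

Even within this family, no bound on $\eta$ smaller than $1$ can be independent of the halo mass. To see this, note that

$$
E^{-2}=\frac{2f-rf'}{2f^2},\qquad (E^{-2})'=-\frac{S}{2f^3},\qquad S=rff''+3ff'-2rf'^2.
$$

With $\alpha=2M/r$, $z=r/(r+r_s)$ and $\beta=\kappa(1-z)$, the lapse (40) gives

$$
rS=\alpha(1-\beta-3\alpha)+\beta z\Big\{(1-z)\big[3(1-\kappa)-7\alpha\big]+z(1-5\alpha)\Big\}. \tag{43}
$$

Let $1/2\le\kappa<1$ and $r\ge6M/(1-\kappa)$. Then $\alpha\le(1-\kappa)/3\le1/6$, so $f>0$ and both terms in (43) are positive. Thus $E^{-2}$ decreases to $1$ on this range, and all these orbits are timelike and stable.

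At $r=6M/(1-\kappa)$, the limit $M/r_s\to0$ gives $f\to2(1-\kappa)/3$ and $x\to1/3$. Since $E_{\rm ISCO}$ is no larger than the energy of this orbit,

$$
\liminf_{M/r_s\to0}\eta\ge1-\frac{2\sqrt2}{3}\sqrt{1-\kappa}. \tag{44}
$$

Letting $\kappa\to1$, we find that the supremum of the SBH-HDM efficiency is $100\%$. By (20), approaching it requires $q\to\infty$. By (37), the redshifted temperature stays below $1.68\,T_S$ throughout this limit.

## VI. Summary and conclusions

We have determined the largest thin-disk efficiency of a static, spherically symmetric black hole with given horizon mass and total mass, assuming only the strong energy condition. The answer is the algebraic curve (20). It is attained by an Einstein cluster in which the disk has an inner zone of constant angular velocity and an outer zone of constant angular momentum. The numerical trends found in [9] and related studies are thereby placed under an optimal limit that holds for every profile.

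This limit shows how much dark matter is needed to imitate spin. An efficiency of $10\%$ requires a halo mass $M_T-M_0$ of about $0.17M_0$ or more, and the extremal Kerr value requires about $1.61M_0$ or more. For extended halos, Eq. (27) gives the corresponding statement in terms of the mass inside a chosen radius and the external redshift.

The redshifted temperature is bounded independently of the halo mass. Its ceiling is below $1.83$ times the Schwarzschild peak value for nonnegative density, and the optimal factor is about $1.68$ for nonpositive radial pressure. Within the model, a hotter disk at known horizon mass and accretion rate cannot be explained by any static spherical halo obeying these energy conditions.

The results concern Novikov–Thorne disks fed from large distances, and they do not cover detached inner rings. We have not studied the dynamical stability of the extremal clusters, and the optimal temperature constant for positive radial pressure remains undetermined. The extension to rotating backgrounds is also open.
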